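\documentclass[12pt]{amsart}
\usepackage{amssymb, hyperref}
\title{Branching of odd and $p'$-partitions in Young's lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partitions, Young's lattice, cores, rim hooks, abacus, symmetric groups, Macdonald tree}
\subjclass[2020]{05A17, 05E10, 20C30}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\core}[2]{\corem_{#2}(#1)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\corem}{core}

\begin{document}
\begin{abstract}
  We show that an arbitrary partition has at most two rim hooks of any given length whose removal leaves an odd partition.
  We find all $n$ and $m$ for which each odd-degree irreducible character of $S_n$ has exactly one odd-degree constituent of odd multiplicity on $S_m$.
  For every prime $p$ and every fixed value of $n-m$, we determine the order of magnitude of the largest number of constituents whose degree and multiplicity are prime to $p$, for both restriction and induction.
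\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}
For partitions $\lambda$ and $\mu$, write $f_{\lambda/\mu}$ for the number of saturated chains from $\mu$ to $\lambda$ in Young's lattice, and put $f_\lambda=f_{\lambda/\emptyset}$.
If $\lambda\vdash n$ and $\mu\vdash m$, then $f_\lambda$ is the degree of the irreducible character $\chi^\lambda$ of $S_n$, and $f_{\lambda/\mu}$ is the multiplicity of $\chi^\mu$ in its restriction to $S_m$.
Given a prime $p$, we call $\lambda$ a \emph{$p'$-partition} if $p\nmid f_\lambda$.
For $p=2$ these are the \emph{odd partitions}.
Macdonald \cite{Mac} characterized and counted the $p'$-partitions.

Ayyer, Prasad and Spallone \cite{APS} proved that the odd partitions form a binary tree in Young's graph.
In particular, each non-empty odd partition covers exactly one odd partition.
Isaacs, Navarro, Olsson and Tiep \cite[Theorem~A]{INOT} extended this Unique Parent Theorem: if $\lambda\vdash n$ is odd and $2^k<n$, then $f_{\lambda/\mu}$ is odd for exactly one odd $\mu\vdash n-2^k$.
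The resulting maps were studied by Bessenrodt, Giannelli and Olsson \cite{BGO1,BGO2}, and the theorem was carried over to reflection groups by Giannelli and Miller \cite{GM}.
For odd primes, a case proposed in \cite[Section~7]{APS}, Giannelli, Law and Martin \cite{GLM} determined how many $p'$-partitions a $p'$-partition of $n$ can cover.
These uniqueness and counting theorems assume that $\lambda$ is itself a $p'$-partition, and that $n-m$ is $1$ or, when $p=2$, a power of $2$.

Here we remove both assumptions.
We first show (Theorem~\ref{theorem:two}) that for \emph{every} partition $\lambda$ and \emph{every} $\ell\geq 1$, at most two odd partitions arise from $\lambda$ by removing a rim hook of length $\ell$.
The uniqueness theorems of \cite{APS} and \cite{INOT} follow by parity.
Theorem~\ref{theorem:one-hook} is the corresponding bound for any prime, and extends one in \cite{GLM}.
We then list all pairs $(n,m)$ for which the uniqueness statement of \cite{INOT} is true (Theorem~\ref{theorem:range}).

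Finally, for each $p$ and each fixed $r=n-m$, we find the order of magnitude of the largest number of $p'$-partitions $\mu$ with $p\nmid f_{\lambda/\mu}$, and do the same for induction (Theorem~\ref{theorem:growth}).
For odd partitions the answer is
\begin{displaymath}
  \max_{\lambda\vdash n \text{ odd}} \#\{\mu\vdash n-r : f_\mu f_{\lambda/\mu} \text{ is odd}\} \asymp \nu(n)^{\lfloor \nu(r)/2\rfloor},
\end{displaymath}
where $\nu$ is the sum of the binary digits, and the implied constants depend only on $r$.
The upper bounds come from an estimate for the removal of $t$ rim hooks which is uniform in the partition and in the hook-lengths (Theorem~\ref{theorem:upper}).

\section{Preliminary Results}
\label{sec:preliminary}
We use James's abacus; the facts in this paragraph and the next may be found in \cite[Section~2.7]{JK}.
The integers $\lambda_i-i$, for $i\geq 1$, are the \emph{beads} of $\lambda$, and all other integers are its \emph{gaps}.
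Let $b_\lambda$ be the indicator function of the beads.
The $\ell$-hooks of $\lambda$ correspond to the beads $x$ for which $x-\ell$ is a gap.
Moving the bead from $x$ to $x-\ell$ removes a rim hook, whose cells have contents $x-\ell+1,\dotsc,x$.

For a modulus $e$, the residue classes are called \emph{runners}.
The \emph{weight} of a runner is the number of pairs on it consisting of a bead and a smaller gap.
The total weight $w_e(\lambda)$ is the number of hook-lengths divisible by $e$.
Sliding all beads down their runners gives $\core\lambda e$, and $|\lambda|=|\core\lambda e|+ew_e(\lambda)$.
In particular,
\begin{equation}
  \label{eq:few-hooks}
  \text{$\lambda$ has at most $|\lambda|/\ell$ hooks of length $\ell$.}
\end{equation}

The first lemma is a form of Macdonald's criterion \cite{Mac}.
\begin{lemma}
  \label{lemma:criterion}
  Let $e$ be a power of $p$.
  \begin{enumerate}
  \item If $\mu$ is a $p'$-partition, then $w_e(\mu)=\lfloor |\mu|/e\rfloor$, and $\core\mu e$ is a $p'$-partition.
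  \item Adding fewer than $p$ rim hooks of length $e$ to a $p'$-partition of size less than $e$ gives a $p'$-partition.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By the hook-length formula and Legendre's formula, the $p$-adic valuation of $f_\mu$ is
  \begin{displaymath}
    v_p(f_\mu)=\sum_{j\geq 1}\bigl(\lfloor |\mu|/p^j\rfloor-w_{p^j}(\mu)\bigr)=\sum_{j\geq 1}\bigl\lfloor |\core\mu{p^j}|/p^j\bigr\rfloor.
  \end{displaymath}
  So $\mu$ is a $p'$-partition if and only if $|\core\mu{p^j}|<p^j$ for all $j$.
  For $p^j\leq e$, this condition is unaffected by adding or removing $e$-hooks.
  For $p^j>e$, it holds for every partition of size less than $pe$.
\end{proof}
The next lemma is also well known.
\begin{lemma}
  \label{lemma:MN}
  Let $\ell_1,\dotsc,\ell_t$ be powers of $p$ with sum $|\lambda|-|\mu|$.
  Then $f_{\lambda/\mu}$ is congruent modulo $p$ to a sum of signs, one for each way of obtaining $\mu$ from $\lambda$ by removing rim hooks of lengths $\ell_1,\dotsc,\ell_t$ in this order.
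\end{lemma}
\begin{proof}
  The degree of the skew character $\chi^{\lambda/\mu}$ is congruent modulo $p$ to its value at any $p$-element.
  Apply the Murnaghan--Nakayama rule \cite[Section~7.17]{EC2} to an element of cycle type $(\ell_1,\dotsc,\ell_t)$.
\end{proof}

Let $N_\ell(\lambda)$ be the number of $p'$-partitions obtained from $\lambda$ by removing one rim hook of length $\ell$.
As in \cite{APS} and \cite{GLM}, we will argue by passing to a core, which deletes the leading digit of the size.
\begin{lemma}[\sc Main Lemma]
  \label{lemma:main}
  Let $\lambda$ be any partition of $m+\ell$, where $m\geq 0$ and $\ell\geq 1$.
  Let $e$ be a power of $p$ with $m<pe$.
  Put $a=\lfloor m/e\rfloor$, $w=w_e(\lambda)$ and $\kappa=\core\lambda e$.
  \begin{enumerate}
  \item If $\ell\geq e$ or $w<a$, then $N_\ell(\lambda)\leq a+1$.
  \item If $\ell<e$ and $w=a$, then $N_\ell(\lambda)\leq N_\ell(\kappa)+\lfloor a/2\rfloor$.
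  \item If $\ell<e$ and $w>a$, then $N_\ell(\lambda)\leq 2(a+1)$.
    If moreover $p=2$, then $N_\ell(\lambda)\leq a+1$.
  \end{enumerate}
\end{lemma}
The proof needs a lemma about two runners.
For $\ell=1$, versions of it appear in \cite[Sections~2 and~3]{GLM}.
\begin{lemma}
  \label{lemma:runners}
  Fix a partition $\lambda$, a modulus $e$, and an integer $\ell$, of either sign, which is not divisible by $e$.
  Among the integers $y\equiv x \pmod e$, let $R(x)$ be the number for which $y$ is a bead and $y-\ell$ a gap, and $L(x)$ the number for which $y$ is a gap and $y-\ell$ a bead.
  Put $D(x)=R(x)-L(x)$.
  \begin{enumerate}
  \item If $\tau(x)$ is the largest bead of $\core\lambda e$ on the runner of $x$, then $\tau(x)-\tau(x-\ell)=D(x)e+\ell$.
  \item Moving a bead $x$ to a gap $x-\ell$ changes the total weight by $D(x)-1$.
  \item The runners of $x$ and $x-\ell$ together have weight at least $R(x)L(x)$.
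  \end{enumerate}
\end{lemma}
\begin{proof}
  We have $D(x)=\sum_{y\equiv x}(b_\lambda(y)-b_\lambda(y-\ell))$.
  This sum does not change when a bead slides along its runner, and evaluating it on the core gives (1).

  The move in (2) changes the weight by
  \begin{displaymath}
    \sum_{y>x}\bigl(b_\lambda(y)-b_\lambda(y-\ell)\bigr)+\sum_{y<x}\bigl((1-b_\lambda(y-\ell))-(1-b_\lambda(y))\bigr),
  \end{displaymath}
  where $y\equiv x$ in both sums.
  This equals $D(x)-1$.

  For (3), let $y$ be counted by $R(x)$ and $y'$ by $L(x)$.
  If $y>y'$, then the pair $(y,y')$ contributes to the weight of the first runner.
  Otherwise $(y'-\ell,y-\ell)$ contributes to that of the second.
\end{proof}
\begin{proof}[Proof of Lemma~\ref{lemma:main}]
  If $\ell\geq e$, then \eqref{eq:few-hooks} gives $N_\ell(\lambda)\leq 1+m/\ell<a+2$.
  So assume that $\ell<e$.
  Call a bead $x$ \emph{good} if $x-\ell$ is a gap and moving $x$ there gives a $p'$-partition.
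  Call a runner good if it has a good bead.
  By Lemmas~\ref{lemma:criterion} and~\ref{lemma:runners}(2), $D(x)$ has the same value $D=a+1-w$ on all good runners.
  Note that
  \begin{displaymath}
    |\kappa|=m+\ell-we<De+\ell.
  \end{displaymath}

  Suppose that $w<a$, so $D\geq 2$.
  If $x$ is good, the bead $\tau(x)$ and the gap $\tau(x-\ell)+e$ form a hook of $\kappa$ of length $(D-1)e+\ell>|\kappa|/2$.
  By \eqref{eq:few-hooks}, there is at most one good runner.
  On it $L(x)\leq R(x)L(x)\leq w$, so $R(x)\leq D+w=a+1$.
  This proves (1).

  Suppose that $w=a$, so $D=1$.
  If the good bead $x$ gives the partition $\mu$, then moving the bead $\tau(x)$ of $\kappa$ to the gap $\tau(x)-\ell=\tau(x-\ell)+e$ gives the $p'$-partition $\core\mu e$.
  So there are at most $N_\ell(\kappa)$ good runners.
  The runners of $x$ and $x-\ell$ cannot both be good, for then $\tau(x)$ and $\tau(x-2\ell)+e$ would form a hook of $\kappa$ of length $e+2\ell>|\kappa|$.
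  Thus the pairs of runners $\{x,x-\ell\}$, with $x$ running over the good runners, are disjoint.
  Each has $R(x)=1+L(x)$, and weight at least $R(x)L(x)\geq 2L(x)$.
  Summing over the good runners proves (2).

  Suppose that $w>a$.
  Since $|\lambda|<(a+2)e$, we have $w=a+1$ and $D=0$.
  On a good runner $R(x)=L(x)$, so $R(x)$ is at most the weight of the pair $\{x,x-\ell\}$.
  A runner lies in at most two such pairs, and so $N_\ell(\lambda)\leq 2w$.

  For $p=2$, it remains to show that these pairs are disjoint.
  If not, there are good beads $x$ and $x'$ with $x'\equiv x-\ell\pmod e$.
  Apply Lemma~\ref{lemma:runners} with the modulus $d=2^{v_2(\ell)+1}$, which divides both $e$ and $2\ell$, and write $D_d$ for the resulting function.
  All odd partitions of $m$ have the same $d$-weight, so $D_d(x)=D_d(x')$.
  But $x'\equiv x-\ell$ and $x\equiv x'-\ell$ modulo $d$, so Lemma~\ref{lemma:runners}(1) gives $D_d(x)+D_d(x')=-2\ell/d$.
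  This number is odd, a contradiction.
\end{proof}

\section{Parents and children}
\label{sec:parents}
\begin{theorem}[\sc Two Parent Theorem]
  \label{theorem:two}
  For every partition $\lambda$ and every $\ell\geq 1$, at most two odd partitions can be obtained from $\lambda$ by removing a rim hook of length $\ell$.
\end{theorem}
\begin{proof}
  We use induction on $m=|\lambda|-\ell$, the case $m\leq 0$ being trivial.
  Let $e$ be the power of $2$ with $e\leq m<2e$, so that $a=1$ in Lemma~\ref{lemma:main}.
  Then either $N_\ell(\lambda)\leq 2$, or $N_\ell(\lambda)\leq N_\ell(\kappa)$ with $|\kappa|=|\lambda|-e$.
\end{proof}
The bound is attained for every $\ell$, since $(\ell+1,1^\ell)$ gives both $(\ell+1)$ and $(1^{\ell+1})$.

Call $\mu$ an \emph{odd constituent} of $\lambda$ if $f_\mu$ and $f_{\lambda/\mu}$ are both odd.
For $0\leq m\leq|\lambda|$ we have
\begin{equation}
  \label{eq:parity}
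  f_\lambda=\sum_{\mu\vdash m}f_\mu f_{\lambda/\mu},
\end{equation}
so the number of odd constituents of size $m$ has the parity of $f_\lambda$.
If $|\lambda|-m$ is a power of $2$, this number is at most two, by Lemma~\ref{lemma:MN} and Theorem~\ref{theorem:two}.
It is therefore $1$ when $\lambda$ is odd, as in \cite{APS} and \cite{INOT}, and it is $0$ or $2$ for every other partition.

\begin{theorem}
  \label{theorem:one-hook}
  Let $p$ be any prime, and $\lambda$ any partition of $m+\ell$, where $m=\sum_i a_ip^i$ in base $p$.
  Let $k\geq 0$ be the largest integer such that $p^k\leq\ell$ or $w_{p^k}(\lambda)\neq\lfloor m/p^k\rfloor$.
  Then
  \begin{displaymath}
    N_\ell(\lambda)\leq 2(a_k+1)+\sum_{i>k}\lfloor a_i/2\rfloor.
  \end{displaymath}
\end{theorem}
\begin{proof}
  For $i\geq k$, the partition $\core\lambda{p^{i+1}}$ has size $\ell+\sum_{j\leq i}a_jp^j$.
  Its $p^i$-weight is $w_{p^i}(\lambda)-p\lfloor m/p^{i+1}\rfloor$, which equals $a_i$ if and only if $w_{p^i}(\lambda)=\lfloor m/p^i\rfloor$.
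  Apply Lemma~\ref{lemma:main} to this partition with $e=p^i$, using part (2) for $i>k$, and part (1) or (3) for $i=k$.
\end{proof}
If $\ell=1$ and $\lambda$ is a $p'$-partition of $n$, then $k=v_p(n)$, and we recover the second of the two bounds in \cite[Theorem~C]{GLM}.

An odd partition is covered by at most two odd partitions \cite[Theorem~2]{APS}.
For arbitrary partitions we have the following bound, which is attained by $(3,2,1)$.
\begin{prop}
  \label{prop:children}
  Every partition is covered by at most four odd partitions.
\end{prop}
\begin{proof}
  Let $\lambda\neq\emptyset$, and let $e$ be the power of $2$ with $e\leq|\lambda|+1<2e$.
  Apply Lemma~\ref{lemma:runners} with $\ell=-1$ to a bead $x$ whose move to $x+1$ gives an odd partition $\mu$.

  If $w_e(\lambda)=1$, then $D(x)=1$ and $R(x)L(x)\leq 1$, so $R(x)=1$.
  Moving $\tau(x)$ to $\tau(x)+1$ turns $\core\lambda e$ into the odd partition $\core\mu e$.
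  Thus $\lambda$ is covered by no more odd partitions than $\core\lambda e$ is, and we conclude by induction.

  If $w_e(\lambda)=0$, then $R(x)=D(x)=2$, and $\tau(x)$ and $\tau(x+1)+e$ form an $(e-1)$-hook of $\lambda$.
  By \eqref{eq:few-hooks}, at most two runners can occur.
\end{proof}

\section{The range of uniqueness}
\label{sec:range}
Say that \emph{uniqueness holds} for $(n,m)$ if every odd partition of $n$ has exactly one odd constituent of size $m$.
\begin{theorem}
  \label{theorem:range}
  Let $1\leq m\leq n$.
  Let $q$ be the power of $2$ with $q\leq m<2q$, and let $\rho$ be the remainder of $n-m$ modulo $2q$.
  Uniqueness holds for $(n,m)$ if and only if at least one of the following is true:
  \begin{enumerate}
  \item[(a)] $\rho$ is zero or a power of $2$;
  \item[(b)] $\rho=q+2^k$ for some $k\geq 0$ with $m+2^k<2q$;
  \item[(c)] $\rho>0$ and $2q\leq m+\rho<2q+2^{v_2(\rho)}$;
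  \item[(d)] $m=3$.
  \end{enumerate}
\end{theorem}
For example, uniqueness holds for $(n,4)$ if and only if $n\not\equiv 3\pmod 4$.

We will use the following form of the criterion for oddness \cite[Theorem~2.5]{BGO1}.
A partition is odd if and only if its $2^k$-core is odd, and the components of its $2^k$-quotient are odd partitions whose sizes have pairwise disjoint binary digits.
Recall also that removing a $2^k$-hook amounts to removing a cell from the $2^k$-quotient.
\begin{lemma}
  \label{lemma:strip}
  Let $h$ be a power of $2$ with $h\leq n-m$ and $n<3h$.
  Then uniqueness holds for $(n,m)$ if and only if it holds for $(n-h,m)$.
\end{lemma}
\begin{proof}
  The $h$-quotient of an odd partition $\lambda$ of $n$ has just one non-empty component, of size $1$ or $2$.
  So $\lambda$ has just one $h$-hook.
  Its removal gives an odd partition $\lambda^*$, and every odd partition of $n-h$ arises in this way.
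  By Lemma~\ref{lemma:MN} with lengths $h,1,\dotsc,1$, we have $f_{\lambda/\mu}\equiv f_{\lambda^*/\mu}\pmod 2$ for all $\mu\vdash m$.
\end{proof}
The next proposition treats the pairs that cannot be reduced by Lemma~\ref{lemma:strip}.
Its exceptional pair corresponds to the exception in \cite[Theorem~B]{BGO1}, whose proof also uses partitions of the form $(i,j,1^k)$ as counterexamples.
\begin{prop}
  \label{prop:reduced}
  Let $r=n-m>0$, and let $g$ and $h$ be the smallest and largest powers of $2$ in the binary expansion of $r$.
  Write $n=e+u$, where $e$ is a power of $2$ and $0\leq u<e$.
  If $n\geq 3h$, then uniqueness holds for $(n,m)$ if and only if $g=h$, or $u<g$, or $(n,m)=(6,3)$.
\end{prop}
\begin{proof}
  The case $g=h$ was treated in Section~\ref{sec:parents}.
  Uniqueness holds whenever $m=3$, by \eqref{eq:parity}, because there are only two odd partitions of $3$.

  Suppose that $u<g$, and put $n'=e/g$, $r'=r/g$ and $m'=n'-r'$.
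  As $m>h$, we have $m'\geq 1$.
  Since $n'$ is a power of $2$, the $g$-quotient of an odd $\lambda\vdash n$ has one non-empty component, which is a hook $(n'-j,1^j)$.
  By Lemma~\ref{lemma:MN} with all lengths equal to $g$, the odd constituents of size $m$ are obtained by replacing this component with a hook $(m'-j',1^{j'})$ for which
  \begin{displaymath}
    \binom{m'-1}{j'}\binom{r'}{j-j'}
  \end{displaymath}
  is odd.
  The numbers $m'-1$ and $r'$ add up to $n'-1$, so their binary digits are complementary.
  By Lucas's theorem, there is exactly one such $j'$.

  Now suppose that $g<h$, $u\geq g$ and $(n,m)\neq(6,3)$.
  Note that $h\leq e/2$.
  We exhibit an odd $\lambda$ with two odd constituents of size $m$.
  Unless another reason is given, oddness follows from Lemma~\ref{lemma:criterion}(2), because removing the indicated hook leaves a single row or column (possibly empty).

  \emph{Case 1: $u\geq r$.}
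  Put $j=u-r+1$, and for $c\in\{0,g\}$ let
  \begin{displaymath}
    \lambda=(u,j,1^{e-j}),\qquad \mu_c=(u-c,j,1^{e-u-1+c}).
  \end{displaymath}
  The $(2,1)$-hook of $\lambda$ and the $(1,1)$-hook of $\mu_c$ have length $e$, so these partitions are odd.
  The diagram $\lambda/\mu_c$ consists of a row of $c$ cells and a separate column of $r-c$ cells.
  So $f_{\lambda/\mu_c}=\binom rc$, which is odd.

  \emph{Case 2: $u<r$ and $h<e/2$.}
  Put $s=r-u$, so that $m=e-s$.
  For $c\in\{0,g\}$ let
  \begin{align*}
    \lambda&=(e/2-s,\,u+1,\,1^{e/2+s-1}),\\
    \mu_c&=(e/2-s,\,u+1-c,\,1^{e/2-u-1+c}).
  \end{align*}
  These are partitions, as $r<e/2$ and $c\leq u$.
  They are odd, because the $(1,1)$-hook of $\lambda$ has length $e$, and the $(2,1)$-hook of $\mu_c$ has length $e/2$.
  Again $f_{\lambda/\mu_c}=\binom rc$.

  \emph{Case 3: $u<r$ and $h=e/2$.}
  Here $u\geq h$, and $m=2h-s$ with $1\leq s=r-u<h$.
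  Let $\lambda=(h+u,j,1^{h-j})$, where $j=1$ if $u>h$, and $j=2$ if $u=h$.
  If $j=1$, then $f_\lambda=\binom{2h+u-1}{h}$ is odd.
  If $j=2$, then $\lambda$ is odd because its $(1,2)$-hook has length $2h$.
  One odd constituent is $(m)$, since $f_{\lambda/(m)}=\binom rh\binom{h-1}{j-1}$.

  If $h-s\geq j$, a second is $\mu=(h-s,j,1^{h-j})$: its $(2,1)$-hook has length $h$, and $f_{\lambda/\mu}=1$.
  Otherwise $j=2$ and $(n,m)=(3h,h+1)$, so $h\geq 4$.
  Then take $\mu=(2,2,1^{h-3})$: its $(1,1)$-hook has length $h$, and $f_{\lambda/\mu}=2h-1$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{theorem:range}]
  If the largest power $h$ in the binary expansion of $n-m$ is at least $2q$, then $n<2q+2h\leq 3h$.
  By repeated use of Lemma~\ref{lemma:strip}, we may therefore assume that $n=m+\rho$.
  Uniqueness holds if $\rho=0$ or $m=3$, so we exclude these cases.
  Observe that Proposition~\ref{prop:reduced} applies to $(m+r,m)$ whenever $0<r<q$, for then $m\geq 2h$.

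  Suppose that $\rho\geq q$ and $n<3q$.
  Lemma~\ref{lemma:strip} replaces $(n,m)$ by $(m+r,m)$, where $r=\rho-q$ and $m+r<2q$.
  If $r=0$, then uniqueness holds, and so does (a).
  If $r>0$, then (a) fails, and so does (c), since $m+\rho-2q\geq r\geq 2^{v_2(\rho)}$.
  In Proposition~\ref{prop:reduced} we have $e=q$ and $u\geq r$.
  So uniqueness holds exactly when $r$ is a power of $2$, which is (b).

  Otherwise (b) fails, and Proposition~\ref{prop:reduced} applies to $(n,m)$ itself.
  The condition $g=h$ is (a).
  The condition $u<g$ forces $e>m$, hence $e=2q$, and so is equivalent to (c).
\end{proof}

\section{Growth of the number of constituents}
\label{sec:growth}
Let $p$ be any prime.
For $n=\sum_i a_ip^i$ in base $p$, put
\begin{gather*}
  S(n)=1+\#\{i:a_i\geq 1\},\qquad B(n)=1+\#\{i:a_i\geq 2\},\\
  \Phi_t(n)=\sum_{0\leq j\leq t/2}S(n)^jB(n)^{t-2j}.
\end{gather*}
Thus $\Phi_{-1}=0$, $\Phi_0=1$, and for $t\geq 1$ both $B\Phi_{t-1}$ and $S\Phi_{t-2}$ are at most $\Phi_t$.
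For $p=2$, we have $B(n)=1$, and $\Phi_t(n)$ has the order of magnitude of $(1+\nu(n))^{\lfloor t/2\rfloor}$.
\begin{theorem}
  \label{theorem:upper}
  Let $\lambda$ be any partition, and let $\ell_1,\dotsc,\ell_t$ be positive integers with sum $r$.
  \begin{enumerate}
  \item If $r\leq|\lambda|$, then at most $C\Phi_t(|\lambda|-r)$ $p'$-partitions can be obtained from $\lambda$ by successively removing rim hooks of these lengths.
    Here $C$ depends only on $p$ and $t$.
  \item At most $C'\Phi_t(|\lambda|+r)$ $p'$-partitions can be obtained by successively adding rim hooks of these lengths.
    Here $C'$ depends only on $p$ and $r$.
  \item If $\lambda$ is a $p'$-partition, the number in \emph{(1)} is also at most $C'\Phi_t(|\lambda|)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  We prove (1) and (2) together, with $\eps=-1$ for (1) and $\eps=1$ for (2).
  When $\eps=1$, we consider only lists of lengths whose sum is at most a fixed number $r_0$.
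  The letter $C$ and the word ``bounded'' refer to constants depending on $p$ and $t$, and also on $r_0$ when $\eps=1$.

  Let $\gamma_\lambda(z)$ be the number of cells of $\lambda$ with content $z$, so that $b_\lambda(z)-b_\emptyset(z)=\gamma_\lambda(z)-\gamma_\lambda(z+1)$.
  A \emph{system} for $\lambda$ is a tuple of integers $(x_1,\dotsc,x_t)$ such that
  \begin{equation}
    \label{eq:system}
    b_\mu=b_\lambda+\eps\sum_i(\delta_{x_i}-\delta_{x_i-\ell_i})
  \end{equation}
  for some $p'$-partition $\mu$, where $\delta_x$ is the indicator function of $\{x\}$.
  Equivalently, $\gamma_\mu=\gamma_\lambda+\eps\beta$, where $\beta$ is the sum of the indicator functions of the intervals $J_i=\{x_i-\ell_i+1,\dotsc,x_i\}$.
  We call the $i$th summand in \eqref{eq:system} a \emph{move}, with \emph{ends} $x_i$ and $x_i-\ell_i$.
  Each partition that we wish to count comes from a system.

  Let $A_t(m)$ be the supremum of the number of systems, over all $\lambda$ and all lists of at most $t$ lengths with $|\lambda|+\eps r=m$.
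  Then $A_0=1$, and we put $A_{-1}=0$.
  If $j$ specified moves turn $\lambda$ into a partition, then in any system containing them, the other moves form a system for that partition.
  So at most $A_{t-j}(m)$ systems contain them.

  Let $t\geq 1$.
  Let $e$ be the largest power of $p$ not exceeding $m$ (take $e=1$ if $m=0$), and put $a=\lfloor m/e\rfloor$.

  \emph{Step 1: the case $r\geq e$.}
  We claim that there are at most $CA_{t-1}(m)$ systems.
  If $\eps=1$, this is clear, since each $x_i$ is a content of $\mu$, and $m<pr_0$.
  Let $\eps=-1$, so that $|\lambda|<(p+1)r$.
  By \eqref{eq:system}, an upper end which is a gap of $\lambda$ is the lower end of another move, and a lower end which is a bead of $\lambda$ is the upper end of another move.
  So the longest move extends to a chain of moves leading from a bead of $\lambda$ down to a gap.
  This chain removes a rim hook of length at least $r/t$.
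  By \eqref{eq:few-hooks}, once the sequence of indices in the chain is chosen, there are at most $(p+1)t$ such hooks.
  The claim follows.

  From now on $r<e$.
  Each $x_i$ is a content of $\lambda$ or of $\mu$, so $|x_i|<(p+1)e$.

  \emph{Step 2: linked moves.}
  A system defines a graph on the $e$ runners, in which each move joins the runners of its two ends.
  Given a set $Z$ of runners, say that a move is \emph{linked} to $Z$ if its connected component meets $Z$.
  The linked moves turn $\lambda$ into a partition: the result agrees with $\mu$ on the components that meet $Z$, and with $\lambda$ elsewhere.
  Modulo $e$, an end of a linked move differs from an element of $Z$ by a signed sum of some of the $\ell_i$.
  If $|Z|$ is bounded, this leaves boundedly many possibilities for the linked moves.
  Hence
  \begin{equation}
    \label{eq:linked}
    \#\{\text{systems with at least $j$ moves linked to $Z$}\}\leq CA_{t-j}(m).
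  \end{equation}

  \emph{Step 3: the cases where some move must be linked.}
  Put $w=w_e(\lambda)$, $\kappa=\core\lambda e$ and $\kappa'=\core\mu e$.
  By Lemma~\ref{lemma:criterion}, $w_e(\mu)=a$, and $\kappa'$ is a $p'$-partition of $m-ae<e$.
  Let a bar denote summation over residue classes modulo $e$.
  A rim hook of length $e$ has one content in each class, so
  \begin{equation}
    \label{eq:residues}
    \bar\gamma_{\kappa'}=\bar\gamma_\kappa+\eps\bar\beta+(w-a).
  \end{equation}
  In each of the following cases, we give a set $Z$ of bounded size, independent of the system, on which some move must have an end.
  \begin{itemize}
  \item If $\kappa$ has a hook longer than $e$, take the runners of its bead and its gap.
    If no move had an end there, $\kappa'$ would have this hook too.
  \item If $w>a$, take the runners of positive weight, of which there are at most $w\leq p$.
    If no move had an end there, we would have $w_e(\mu)\geq w$.
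  \item If all hooks of $\kappa$ are shorter than $e$ and $w<a$, choose a residue $z$ with $\bar\gamma_\kappa(z)=0$.
    By \eqref{eq:residues}, a system can exist only if $\eps=1$, and it must have $\bar\beta(z)>0$.
    Take the runners of $z,\dotsc,z+r-1$.
  \end{itemize}
  In these cases there are at most $CA_{t-1}(m)$ systems, by \eqref{eq:linked}.

  \emph{Step 4: passing to the core.}
  There remains the case where $w=a$ and all hooks of $\kappa$ are shorter than $e$.
  Fix the vector of residues modulo $e$ of a system.
  It determines $\bar\beta$ and $\bar\gamma_{\kappa'}$.
  By \eqref{eq:residues}, one of $\bar\gamma_\kappa$ and $\bar\gamma_{\kappa'}$ is the sum of the other and $\bar\beta$.
  Both $\kappa$ and $\kappa'$ have fewer than $e$ distinct contents, so all three functions vanish at some residue $z$.
  Represent it by an integer with $z\leq 0<z+e$, and put $W=\{z+1,\dotsc,z+e-1\}$.
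  The contents of a non-empty partition form an interval containing $0$.
  So a partition with no content congruent to $z$ has all its contents in $W$.

  Each $J_i$ avoids the class of $z$, and so can be translated into $W$ by a multiple of $e$.
  By \eqref{eq:residues}, the translated moves turn $\kappa$ into $\kappa'$, and thus form a system for $\kappa$.
  Therefore at most $A_t(m-ae)$ residue vectors occur.

  Let $Z$ be the set of runners of positive weight in $\lambda$.
  The residue vector determines which moves are linked to $Z$.
  Since $\lambda$ and $\kappa$ agree outside $Z$, the unlinked moves turn $\kappa$ into a partition $\kappa''$, and $\bar\gamma_{\kappa''}(z)=0$.
  For an unlinked move, $x_i$ is a content of $\kappa$ or of $\kappa''$, so it lies in $W$.
  Thus the residue vector determines the unlinked moves.

  If $a=1$ and exactly one move is linked, then that move is determined as well.
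  Indeed, it removes or adds a rim hook of $\lambda$, and no other move has an end on its two runners.
  In the notation of Lemma~\ref{lemma:runners}, these runners have weight $1$ in $\lambda$, and hence weight $D$ in $\mu$.
  So $R-L=D\leq 1$ and $RL\leq 1$, which force $R\leq 1$.

  Let $j=2$ if $a=1$, and $j=1$ if $a\geq 2$.
  We have shown that a system with fewer than $j$ linked moves is determined by its residue vector.
  Using \eqref{eq:linked} for the other systems, and taking Steps~1 and~3 into account, we obtain
  \begin{equation}
    \label{eq:recursion}
    A_t(m)\leq\max\bigl\{CA_{t-1}(m),\ A_t(m-ae)+CA_{t-j}(m)\bigr\}.
  \end{equation}
  For $m<p$ only the first term is needed, by Step~1.

  \emph{Step 5: solving the recursion.}
  Deleting the leading digit of $m$ does not increase any $\Phi_i(m)$.
  Iterating \eqref{eq:recursion} over the digits of $m$, and using induction on $t$, we get
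  \begin{displaymath}
    A_t(m)\leq C\bigl(B(m)\Phi_{t-1}(m)+S(m)\Phi_{t-2}(m)\bigr)\leq 2C\Phi_t(m).
  \end{displaymath}
  This proves (1) and (2).

  For (3), let $\eps=-1$, fix $r_0$, and allow constants to depend on $r_0$.
  Define $A_t^*(m)$ like $A_t(m)$, but using only those $\lambda$ that are contained in some $p'$-partition $\omega$ of $n=m+r_0$.
  This class of partitions is closed under removing cells.

  Suppose that $\lfloor n/e\rfloor=a$.
  In Step~4 we then have $\bar\gamma_\kappa\leq\bar\gamma_{\core\omega e}$, and the right-hand side vanishes at some residue.
  So the contents of both cores lie in one interval of length less than $e$, and $\kappa\subseteq\core\omega e$.
  The latter is a $p'$-partition of $n-ae$.
  Hence \eqref{eq:recursion} holds for $A^*$.

  Suppose instead that $\lfloor n/e\rfloor>a$.
  Then $0\leq n-(a+1)e<r_0$, so the sum of the digits of $n$ is bounded.
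  By Lemma~\ref{lemma:criterion}, $\omega$ is obtained from $\emptyset$ by adding boundedly many rim hooks, so it has boundedly many corners.
  Each cell of $\omega/\mu$ is within distance $r_0$ of a corner, so $A_t^*(m)$ is bounded.

  Thus the iteration in Step~5 runs only over leading digits which $m$ shares with $n$, and it gives $A_t^*(m)\leq C\Phi_t(m+r_0)$.
\end{proof}

The next proposition shows that, for each fixed list of lengths, all three bounds have the correct order.
It is proved in Section~\ref{sec:construction}.
\begin{prop}
  \label{prop:lower}
  Let $\ell_1,\dotsc,\ell_t$ be positive integers with sum $r$.
  There are positive constants $c$ and $S_0$, depending only on $p$ and $r$, with the following property.
  Suppose that $S(M)\geq S_0$, and let $(n',m')$ be one of
  \begin{displaymath}
    (M,M-r),\qquad (M-r,M),\qquad (M+r,M).
  \end{displaymath}
  Then there are a partition $\lambda\vdash n'$ and at least $c\Phi_t(M)$ $p'$-partitions $\mu\vdash m'$, comparable with $\lambda$, for which the connected components of the skew diagram between $\lambda$ and $\mu$ are rows and columns of sizes $\ell_1,\dotsc,\ell_t$.
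  In the first two cases, $\lambda$ may be taken to be a $p'$-partition.
\end{prop}

Let $d_r^-(\lambda)$ be the number of $p'$-partitions $\mu\vdash|\lambda|-r$ with $p\nmid f_{\lambda/\mu}$.
Let $d_r^+(\lambda)$ be the number of $p'$-partitions $\mu\vdash|\lambda|+r$ with $p\nmid f_{\mu/\lambda}$.
Write $\lambda\vdash_{p'}n$ if $\lambda$ is a $p'$-partition of $n$.
\begin{theorem}[\sc Growth Theorem]
  \label{theorem:growth}
  Let $p$ be a prime, let $r\geq 1$, and let $\sigma$ be the sum of the digits of $r$ in base $p$.
  For all $n\geq r$,
  \begin{gather*}
    \max_{\lambda\vdash_{p'}n}d_r^-(\lambda)\asymp\Phi_\sigma(n),\qquad
    \max_{\lambda\vdash n}d_r^-(\lambda)\asymp\Phi_\sigma(n-r),\\
    \max_{\lambda\vdash_{p'}n-r}d_r^+(\lambda)\asymp\max_{\lambda\vdash n-r}d_r^+(\lambda)\asymp\Phi_\sigma(n).
  \end{gather*}
  Here $\asymp$ means that the ratio of the two sides lies between positive constants depending only on $p$ and $r$.
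  If the multiplicities are only required to be non-zero, rather than prime to $p$, then the same estimates hold with $\sigma$ replaced by $r$.
\end{theorem}
\begin{proof}
  Write $r=\ell_1+\dotsb+\ell_\sigma$ as a sum of powers of $p$, according to its expansion in base $p$.
  The upper bounds follow from Lemma~\ref{lemma:MN} and Theorem~\ref{theorem:upper}.
  The skew diagrams in Proposition~\ref{prop:lower} have $r!/(\ell_1!\dotsm\ell_\sigma!)$ standard tableaux.
  This number is prime to $p$, because there are no carries when the $\ell_i$ are added.
  Taking $M=n$ or $M=n-r$ gives the lower bounds when $S(M)\geq S_0$.
  When $S(M)<S_0$, the number $\Phi_\sigma(M)$ is bounded, and partitions with one row suffice.
  For the last assertion, use $r$ lengths equal to $1$.
\end{proof}

\section{Proof of Proposition~\ref{prop:lower}}
\label{sec:construction}
Let $\eps$ be the sign of $m'-n'$.
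Write $M=M_0+\sum_{i\geq k}a_ip^i$, where $7r<M_0<p^k$ and $k$ is as small as possible.
The number of non-zero digits of $M_0$ is bounded in terms of $r$.

We build $\lambda$ together with a family of partitions $\mu$.
At the start, $\lambda$ is a row of $M_0+n'-M$ cells, and the only member of the family is a row of $M_0+m'-M$ cells.
Both rows are longer than $6r$.
We take the non-zero terms $a_ip^i$ in increasing order, and \emph{spend} each by adding $a_i$ rim hooks of length $p^i$ to every partition.
By Lemma~\ref{lemma:criterion}(2), each $\mu$ remains a $p'$-partition, and so does $\lambda$ if $n'\leq M$.

\subsection*{Sites}
A \emph{site} is a bead of $\lambda$ with no other bead within distance $r$, or a gap with no other gap within distance $r$.
Its \emph{window} is the interval of radius $r$ around it.
We keep a list of sites with disjoint windows, such that each $\mu$ is obtained from $\lambda$ by displacing some of them.
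To \emph{displace} a site by $d$, where $0<d\leq r$, is to move it through $\eps d$ if it is a bead, and through $-\eps d$ if it is a gap.
This removes or adds a row or column of $d$ cells.
Since the windows are disjoint, these rows and columns are the connected components of the skew diagram.
A bead in the list is \emph{live of size $d$} if each $\mu$ either leaves it in place or displaces it by $d$.

The first term, or the first two, are spent as follows.
The first rim hook, of length $e_0$ say, is placed under the first row in the shape $(5r+1,1^{e_0-5r-1})$.
The others are added to the end of the first row.
Now the largest bead of $\lambda$ is a live site of size $r$.
From here on, $\lambda$ has at least $5r$ cells outside its $(1,1)$-hook.

The remaining terms are spent in consecutive groups of two, except that the last group may have three.
There are $S(M)/2-O(1)$ groups.
Call a group \emph{large} if its first digit is at least $2$.
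By choosing whether to begin with one term or two, we arrange that at least $B(M)/2-O(1)$ groups are large.

\subsection*{Two operations}
Consider a group whose first hook has length $e$, and whose other hooks have total length $E$.
Before it is spent, $|\lambda|\leq e-1+r$, so the $(1,1)$-hook of $\lambda$ has length at most $e-1-4r$.
Let $I$ be the interval from the smallest gap to the largest bead of $\lambda$, extended by $2r$ on each side.
It has at most $e$ elements, and contains all the windows.
In $\lambda$ and in each $\mu$, there are only beads to the left of $I$, and only gaps to its right.

Let $y$ be live of size $d$, and put $v=y+\eps d$.
The interval $[y-2r,y+2r]$ lies in $I$, so its translates by $e$ or more in either direction lie outside $I$.
This ensures that the moves below are legal, and that the new sites have windows disjoint from the old ones.
We write $x\to x+e$ for the addition of one hook of length $e$, and $x\Rightarrow x'$ for moving a bead upwards by all the hooks of the group not yet used.

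\emph{Operation A.}
Choose $0<d'<d$, and put $u=y+\eps d'$.
In $\lambda$, make the moves $u-e\to u\Rightarrow u+E$.
Add the gap $u-e$ and the bead $u+E$ to the list of sites.
There are three ways to extend a member $\mu$ of the family.
\begin{enumerate}
\item[(A1)] Make the same moves as in $\lambda$.
  The displacements do not change.
\item[(A2)] If $\mu$ displaces $y$, make the moves $y-e\to y$ and $v\Rightarrow v+E$.
  Now $y$ is in place, the new gap is displaced by $d'$, and the new bead by $d-d'$.
\item[(A3)] If $\mu$ displaces $y$, make the moves $u-e\to u$ and $v\Rightarrow v+E$.
  Now $y$ is displaced by $d'$, and the new bead by $d-d'$.
\end{enumerate}

\emph{Operation B.}
Suppose that the group is large, so that its first two hooks have length $e$.
In $\lambda$, make the moves $v-e\to v$ and $y\Rightarrow y+E$.
The bead $y+E$ replaces $y$ as a live site of size $d$, and the gap $v-e$ is added to the list.
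\begin{enumerate}
\item[(B1)] If $\mu$ leaves $y$ in place, make the same moves as in $\lambda$.
\item[(B2)] If $\mu$ displaces $y$, make the moves $v\to v+e$, then $v-e\to v$, and then $v+e\Rightarrow v+E$.
  Now the live site is displaced by $d$.
\item[(B3)] If $\mu$ displaces $y$, make the moves $y-e\to y\Rightarrow y+E$.
  Now the live site is in place, and the new gap is displaced by $d$.
\end{enumerate}
Neither operation affects the displacements of the other sites.

\subsection*{Counting}
Choose $j$ so that $S(M)^jB(M)^{t-2j}$ is a largest term of $\Phi_t(M)$.
First use Operation~A on $t-j-1$ groups, keeping only the extension (A3).
The family still has one member, and we can arrange that it displaces live sites of sizes
\begin{displaymath}
  \ell_1+\ell_2,\ \dotsc,\ \ell_{2j-1}+\ell_{2j},\quad \ell_{2j+1},\ \dotsc,\ \ell_t.
\end{displaymath}
Assign each remaining group to one of these $t-j$ sites, and let $g_i$ be the number of groups assigned to the $i$th site.
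For $i\leq j$, use Operation~A with $d'=\ell_{2i-1}$, and keep (A1) and (A2).
For $i>j$, assign only large groups, use Operation~B, and keep all extensions.
(If $j=0$, a group which is not large cannot be assigned.
Spend it by lengthening the first row of every partition.
This merely translates the largest bead, which is a site, together with its displacements.)

An operation at a live site replaces each member displacing that site by two, exactly one of which still displaces it.
Every other member has one extension.
So the final family is indexed by $\prod_i\{0,\dotsc,g_i\}$.
The $i$th coordinate records the operation at which the displacement left the $i$th live site, and is $0$ if it never did.
Different indices give different displacements, and so different partitions.
If the first $j$ coordinates are non-zero, the components of the skew diagram have sizes $\ell_1,\dotsc,\ell_t$.
The number of such members is
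\begin{displaymath}
  \prod_{i\leq j}g_i\prod_{i>j}(1+g_i).
\end{displaymath}
Share half of the available large groups evenly among the sites with $i>j$, if there are any.
Share all other groups evenly among the sites with $i\leq j$, if there are any; otherwise spend them on the first row as above.
For $S_0$ large enough, $g_i$ is then at least a fixed positive multiple of $S(M)$ for $i\leq j$, and $1+g_i$ is at least a fixed positive multiple of $B(M)$ for $i>j$.
The product is therefore at least $c\Phi_t(M)$.
\qed

\section{Concluding remarks}
\label{sec:concluding}
By Theorem~\ref{theorem:growth}, the function $d_r^-$ is bounded on the $p'$-partitions if and only if $p=2$ and $r$ is a power of $2$.
These are exactly the cases treated in \cite{APS} and \cite{INOT}, and in them it is bounded by two on all partitions.
In the other cases, its maximum over partitions of size at most $n$ has order $(\log n)^{\lfloor\sigma/2\rfloor}$ for $p=2$, and $(\log n)^\sigma$ for odd $p$.

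We have not determined the best constants in Theorem~\ref{theorem:growth}, nor, for odd $p$, the exact maximum of $N_\ell(\lambda)$ over all partitions of a given size.
Theorem~\ref{theorem:range} concerns only the prime $2$.
Its proof uses the parity argument \eqref{eq:parity}, so a classification for odd primes would need a substitute for that step.

\end{document}
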